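\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\title[Invariant measures for BO: a short proof]
{A short proof of the invariance of weighted gaussian measures for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tzvetkov and Visciglia proved that the weighted gaussian measure attached to the $H^{k/2}$ conservation law of the periodic Benjamin-Ono equation is invariant for $k\geq 4$. We give a short proof, valid for all $k\geq 3$. We also recover, with a rate, their almost invariance theorem for the truncated flows for all $k\geq 2$. Both results rest on an $L^2$ bound for the error made in truncating the nonlinearity. The argument does not depend on the parity of $k$, and it needs neither a classification of the terms of the conservation laws nor a local Cauchy theory for the truncated equation.
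\end{abstract}

\maketitle

\section{Introduction}
A weighted gaussian measure was attached in \cite{tz,TV} to each conservation law $E_{k/2}$, $k\geq1$, of the periodic Benjamin-Ono equation. Its invariance was proved by Tzvetkov and Visciglia in \cite{TV2} for even $k\geq 6$ and in \cite{TV3} for all $k\geq4$. The case $k=1$ is due to Deng \cite{D}, and the cases $k=2,3$ to Deng, Tzvetkov and Visciglia \cite{DTV}. The purpose of this paper is to give a much shorter proof of the two main results of \cite{TV3}.

The equation is
\begin{equation}\label{bo}
\partial_t u=X(u):=-H\partial_x^2u-u\partial_xu,\qquad (t,x)\in\R\times\R/2\pi\Z,
\end{equation}
where $He^{inx}=-i\,{\rm sign}(n)e^{inx}$. All functions $u=\sum_{n\neq0}u_ne^{inx}$ are real with mean zero, and $\|u\|_{\dot H^s}^2=2\pi\sum|n|^{2s}|u_n|^2$. By Molinet's theorem \cite{M}, the flow of smooth solutions of \eqref{bo} is global and extends to a group $(\Phi_t)_{t\in\R}$ of homeomorphisms of $H^s$, for each $s\geq0$. We use nothing else from the Cauchy theory.

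For each integer $\ell\geq0$, smooth solutions conserve a real quantity
\begin{equation}\label{energy}
E_{\ell/2}(u)=\|u\|_{\dot H^{\ell/2}}^2+R_{\ell/2}(u),\qquad R_{\ell/2}=\sum_{j=3}^{\ell+2}R_{\ell,j}.
\end{equation}
Here $R_{\ell,j}(u)$ is a linear combination of integrals of expressions formed from $j$ copies of $u$ by means of products, Hilbert transforms and exactly $\ell+2-j$ derivatives (see \cite{Mats} and \cite[Section 2]{TV}).

Let $\mu_{k/2}$ be the law of the random series
$$
\sum_{n\neq0}\frac{g_n}{|n|^{k/2}}e^{inx},
$$
where $(g_n)_{n>0}$ are independent standard complex gaussians multiplied by $(4\pi)^{-1/2}$, and $g_{-n}=\overline{g_n}$. It is carried by $H^s$ for $s<(k-1)/2$. Let $\pi_N$ be the projector on the frequencies $|n|\leq N$, let $\pi_{>N}=1-\pi_N$, and let $V_N=\pi_NL^2$, with Lebesgue measure $du$. The normalization of $g_n$ is the one for which the image of $\mu_{k/2}$ under $\pi_N$ is $Z_N^{-1}\exp(-\|u\|^2_{\dot H^{k/2}})\,du$.

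Fix $\chi\in C_c^\infty(\R;\R)$ equal to $1$ on $(-1,1)$. With $\chi_R=\chi(\cdot/R)$ and $\alpha_N=\sum_{n=1}^N1/n$, put
$$
F_{k/2,N,R}(u)=\Big(\prod_{\ell=0}^{k-2}\chi_R(E_{\ell/2}(\pi_Nu))\Big)
\chi_R\big(E_{(k-1)/2}(\pi_Nu)-\alpha_N\big)e^{-R_{k/2}(\pi_Nu)}.
$$
The measures under study are defined by the following result.

\begin{thm}[\cite{TV}]\label{construction}
Let $k\geq2$ and $R>0$. As $N\to\infty$, $F_{k/2,N,R}$ converges to a function $F_{k/2,R}$ in $L^q(d\mu_{k/2})$, for all $1\leq q<\infty$.
\end{thm}

We write $d\rho_{k/2,R}=F_{k/2,R}\,d\mu_{k/2}$, and we denote by $\Phi^N_t$ the flow of
\begin{equation}\label{boN}
\partial_tu+H\partial_x^2u+\pi_N\big((\pi_Nu)\partial_x(\pi_Nu)\big)=0 .
\end{equation}
A proof of the invariance of $\rho_{k/2,R}$ through \eqref{boN} meets two obstacles. The flow $\Phi_t^N$ does not conserve $E_{\ell/2}$ for $\ell\geq2$, and it has to be compared with $\Phi_t$ at the regularity of the measure. The next theorem removes the first obstacle. It is a quantitative form, uniform in time, of \cite[Theorem 1.2]{TV3}.

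\begin{thm}\label{almost}
Let $k\geq2$, $R>0$ and $0\leq s<(k-1)/2$. There is $C$ such that, for all $N\geq2$, all $t\in\R$ and all Borel sets $A\subset H^s$,
$$
\Big|\frac{d}{dt}\int_{\Phi^N_t(A)}F_{k/2,N,R}\,d\mu_{k/2}\Big|\leq C\delta_N,
\qquad \delta_N:=\frac{(\ln N)^{k+1}}{\sqrt N}.
$$
\end{thm}

As in \cite{TV2}, Liouville's theorem reduces the proof to estimating the derivatives of the energies along \eqref{boN} at time zero. In \cite{TV3} these derivatives are expanded into gaussian sums of degree four and more. The sums are then treated according to the parity of $k$, the position of the derivatives and the pairings among the indices. We do not expand them. Each one is the $L^2$ scalar product of the gradient of an energy with the truncation error
\begin{equation}\label{error}
e_N(u)=\pi_{>N}(u\partial_xu),\qquad u\in V_N .
\end{equation}
Two frequencies in $[-N,N]$ seldom add up to more than $N$ when one of them is small, and for this reason $e_N$ has size $N^{1-k/2}$, up to logarithms. The leading part of the gradient is orthogonal to $e_N$, and what remains has size at most $N^{(k-3)/2}$, again up to logarithms. The Cauchy-Schwarz inequality concludes.

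The same bound on $e_N$ removes the second obstacle and gives the main result.

\begin{thm}\label{main}
Let $k\geq3$, $R>0$ and $0\leq s<(k-1)/2$. Then
$$
\rho_{k/2,R}(\Phi_t(A))=\rho_{k/2,R}(A)
$$
for all $t\in\R$ and all Borel sets $A\subset H^s$.
\end{thm}

For $k\geq4$ this is \cite[Theorem 1.3]{TV3}. There $\Phi_t^N$ is compared with $\Phi_t$ uniformly on balls of $H^s$, which for $k=4$ calls for the Strichartz estimates of \cite{KT}. For $k=3$ the comparison in \cite{DTV} uses smoothed projectors, a gauge transform and Bourgain spaces. We compare the flows only on average, by an $L^2$ energy estimate. It requires a Lipschitz bound on the \emph{truncated} solution alone, and the almost invariant measure supplies that bound. We do not recover the invariance for $k=1,2$, where $e_N$ is no longer small in $L^2$.

Several ingredients are borrowed. The cancellation in Lemma~\ref{cubic} is a Fourier form of the integrations by parts in \cite{zh,TV,TV3}, and we obtain it from the usual homological equation of normal form theory. Lemma~\ref{quad} combines the frequency count of \cite{TV} with the simplest case of the gaussian orthogonality used in \cite{TV3}. Controlling trajectories through an invariant measure goes back to \cite{B} for dispersive equations. The averaged distance in Section~\ref{secmain} is in the spirit of \cite{CDL}, and absorbing a logarithmic loss on short time intervals is Yudovich's idea \cite{Y}.

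Among later works, \cite{CLO} extends the invariance to the intermediate long wave equation, and \cite{LPSV} uses an analysis of gaussian pairings for the modified KdV equation. Invariant measures for \eqref{bo} are also built in \cite{tz2} from the Birkhoff coordinates of \cite{GK}, but their relation to $\rho_{k/2,R}$ is left there as a conjecture.

From now on $k\geq2$ and $R>0$ are fixed, $N\geq2$, and constants depend only on $k,R,\chi$. We write $\mu=\mu_{k/2}$, $\rho=\rho_{k/2,R}$ and $F_N=F_{k/2,N,R}$. A function on $V_N$ is regarded as a random variable by composing it with $\pi_N$, and $\E$ is the integral with respect to $\mu$.

\section{Some gaussian estimates}
If $u\in V_N$ and $n>N$, the relation $a+b=n$ between two frequencies of $u$ forces $1\leq a,b\leq N$. For a symmetric function $m$ on $\{1,\dots,N\}^2$ we define
$$
T_m(u)=\Big(\sum_{n>N}\Big|\sum_{a+b=n}m(a,b)u_au_b\Big|^2\Big)^{1/2},\qquad u\in V_N.
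$$

\begin{lem}\label{quad}
Let $\theta\in\{0,1\}$ and assume $|m(a,b)|\leq\min(a,b)^\theta$. Then
$$
\E\,T_m^2\leq CN^{-k}\sum_{b=1}^Nb^{2\theta+1-k}.
$$
In particular
\begin{equation}\label{errorbound}
\E\,\|e_N\|_{L^2}^2\leq CN^{2-k}\ln N.
\end{equation}
\end{lem}

\begin{proof}
For positive indices, $\E(g_ag_b\overline{g_{a'}g_{b'}})$ vanishes unless $\{a,b\}=\{a',b'\}$. Hence
$$
\E\,T_m^2\leq C\sum_{\substack{1\leq b\leq a\leq N\\ a+b>N}}\frac{b^{2\theta}}{a^kb^k}.
$$
In this sum $a>N/2$, and for each $b$ there are at most $b$ values of $a$. This gives the first bound. The Fourier coefficients of $e_N(u)$ are
\begin{equation}\label{coeff}
(e_N(u))_n=\frac{in}2\sum_{a+b=n}u_au_b,\qquad N<|n|\leq2N,
\end{equation}
and the others vanish. Thus $\|e_N\|_{L^2}\leq CNT_1$, and \eqref{errorbound} follows by taking $\theta=0$.
\end{proof}

The next lemma is needed only for Theorem~\ref{main}. We write $y_+=\max(y,0)$.

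\begin{lem}\label{sup}
If $k\geq3$, then
$$
\E\Big(\frac12\|\partial_x\pi_Nu\|_{L^\infty}-3\ln N\Big)_+^2\leq\frac CN.
$$
\end{lem}

\begin{proof}
Let $v=\partial_x\pi_Nu$ and $M=\|v\|_{L^\infty}$. Bernstein's inequality $\|\partial_xv\|_{L^\infty}\leq NM$ shows that $|v|\geq M/2$ on an interval of length $1/N$. Therefore
$$
e^{M/2}\leq N\int_0^{2\pi}e^{|v(x)|}dx.
$$
Each $v(x)$ is a centered real gaussian of variance $\frac1{2\pi}\sum_{n=1}^Nn^{2-k}\leq1+\ln N$. So $\E\,e^{|v(x)|}\leq CN$ and $\E\,e^{M/2}\leq CN^2$. Now use $y_+^2\leq2e^y$ with $y=M/2-3\ln N$.
\end{proof}

\section{The cubic part of the conservation laws}
The description of $R_{\ell,j}$ after \eqref{energy} is used only through the following consequence: there are symmetric functions $c_{\ell,j}$ such that
\begin{equation}\label{symbol}
\begin{gathered}
R_{\ell,j}(u)=\sum_{n_1+\dots+n_j=0}c_{\ell,j}(n_1,\dots,n_j)\,u_{n_1}\cdots u_{n_j},\\
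|c_{\ell,j}(n_1,\dots,n_j)|\leq C\max_p|n_p|^{\ell+2-j}.
\end{gathered}
\end{equation}
Let $dE(u)[h]$ denote the derivative of $E$ at $u$ in the direction $h$. Conservation of $E_{\ell/2}$ gives, for every trigonometric polynomial $u$,
\begin{equation}\label{conserved}
dE_{\ell/2}(u)[X(u)]=0.
\end{equation}
This identity determines the cubic term.

\begin{lem}\label{cubic}
For $\ell\geq1$, the function
$$
r_\ell(a,b)=\frac{(a+b)^{\ell+1}-a^{\ell+1}-b^{\ell+1}}{ab}-(\ell+1)(a+b)^{\ell-1},\qquad a,b\geq1,
$$
vanishes if $\ell\leq2$, and satisfies $|r_\ell(a,b)|\leq Cab(a+b)^{\ell-3}$ if $\ell\geq3$. Moreover, for $u\in V_N$,
$$
\big|dR_{\ell,3}(u)[e_N(u)]\big|\leq C\,\|e_N(u)\|_{L^2}\,T_{r_\ell}(u).
$$
\end{lem}

\begin{proof}
By the binomial formula, $r_\ell$ is a homogeneous polynomial of degree $\ell-1$ which vanishes at $a=0$ and at $b=0$. It is therefore divisible by $ab$, which proves the first assertion.

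We have $(X(u))_n=-in|n|u_n-\frac{in}2\sum_{a+b=n}u_au_b$. After symmetrization, the terms of degree three in \eqref{conserved} give
$$
c_{\ell,3}(n_1,n_2,n_3)\sum_{p=1}^3n_p|n_p|=\frac{2\pi}3\sum_{p=1}^3n_p|n_p|^\ell
$$
for nonzero integers with $n_1+n_2+n_3=0$. For $a,b\geq1$ and $n=a+b$ we have $a^2+b^2-n^2=-2ab$, so
$$
c_{\ell,3}(a,b,-n)=c_{\ell,3}(-a,-b,n)=\frac\pi3\big((\ell+1)n^{\ell-1}+r_\ell(a,b)\big).
$$
Writing $e=e_N(u)$ and grouping the frequencies $n$ and $-n$, we obtain
$$
dR_{\ell,3}(u)[e]=2\pi\,{\rm Re}\sum_{n>N}\overline{e_n}\sum_{a+b=n}\big((\ell+1)n^{\ell-1}+r_\ell(a,b)\big)u_au_b.
$$
By \eqref{coeff}, the number $\overline{e_n}\sum_{a+b=n}u_au_b$ is purely imaginary. Hence the term $(\ell+1)n^{\ell-1}$ contributes nothing, and the Cauchy-Schwarz inequality in $n$ finishes the proof.
\end{proof}

\section{Estimates for the derivatives of the energies}
On $V_N$, equation \eqref{boN} is the ordinary differential equation with vector field
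$$
X_N(u)=\pi_NX(u)=X(u)+e_N(u).
$$
The derivative of $E_{\ell/2}$ along it is $G_N^{\ell/2}(u)=dE_{\ell/2}(u)[X_N(u)]$. Since $u$ and $e_N(u)$ have disjoint frequencies, \eqref{conserved} yields
\begin{equation}\label{G}
G_N^{\ell/2}(u)=dE_{\ell/2}(u)[e_N(u)]=\sum_{j=3}^{\ell+2}dR_{\ell,j}(u)[e_N(u)].
\end{equation}
In particular $G_N^0=0$, that is, the $L^2$ norm is conserved.

\begin{prop}\label{key}
For $0\leq\ell\leq k$ we have $\|G_N^{\ell/2}\|_{L^2(d\mu)}\leq C\delta_N$.
\end{prop}

\begin{proof}
Let $1\leq\ell\leq k$. Consider first a term with $j\geq4$ in \eqref{G}, written out by means of \eqref{symbol}. All its frequencies are at most $2N$ in modulus, so its symbol is $O(N^{k-2})$. The frequencies of its $j-1\leq k+1$ factors $u$ have a sum of modulus larger than $N$, so one of them has modulus larger than $N/(k+1)$. By Young's convolution inequality the term is bounded by $C\|e_N(u)\|_{L^2}W(u)$, where
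$$
W(u)=N^{k-2}\,\|\pi_{>N/(k+1)}u\|_{L^2}\Big(1+\sum_{|n|\leq N}|u_n|\Big)^k.
$$
Together with Lemma~\ref{cubic}, this gives
\begin{equation}\label{CS}
|G_N^{\ell/2}|\leq C\,\|e_N\|_{L^2}\,(T_{r_\ell}+W).
\end{equation}

By Minkowski's inequality, $\|\pi_{>N/(k+1)}u\|_{L^2}$ is $O(N^{(1-k)/2})$ in $L^4(d\mu)$, and $\sum_{|n|\leq N}|u_n|$ is $O(\ln N)$ in $L^{4k}(d\mu)$. Hence
$$
\|W\|_{L^2(d\mu)}\leq CN^{(k-3)/2}(\ln N)^k.
$$
If $\ell\leq2$ then $T_{r_\ell}=0$. Otherwise $k\geq3$ and $|r_\ell(a,b)|\leq CN^{k-2}\min(a,b)$ for $a,b\leq N$, so Lemma~\ref{quad} with $\theta=1$ gives
$$
\E\,T_{r_\ell}^2\leq CN^{k-4}\sum_{b=1}^Nb^{3-k}\leq CN^{k-3}.
$$
Inserting these bounds and \eqref{errorbound} in \eqref{CS}, we find
$$
\E\,|G_N^{\ell/2}|\leq CN^{1-k/2}(\ln N)^{1/2}\cdot N^{(k-3)/2}(\ln N)^k\leq C\delta_N.
$$
Finally, $G_N^{\ell/2}$ is a polynomial of degree at most $k+3$ in gaussian variables. For such polynomials the $L^1$ and $L^2$ norms are equivalent, with a constant depending only on the degree (see \cite[Chapter 5]{J}).
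\end{proof}

\section{Proof of Theorem \ref{almost}}
The flow $\Phi_t^N$ on $V_N$ is global because it conserves the $L^2$ norm. It preserves $du$ by Liouville's theorem: the derivatives $\partial(X_N)_n/\partial u_n=-in^2$, $1\leq n\leq N$, are purely imaginary, so $X_N$ is divergence free.

The image of $F_N\,d\mu$ under $\pi_N$ is $w_N\,du$, where
$$
w_N=Z_N^{-1}\Big(\prod_{\ell=0}^{k-2}\chi_R(E_{\ell/2})\Big)\chi_R(E_{(k-1)/2}-\alpha_N)\,e^{-E_{k/2}}.
$$
This function is smooth on $V_N$, and the factor $\chi_R(E_0)$ makes it compactly supported. We set $\dot w_N(u)=dw_N(u)[X_N(u)]$.

\begin{lem}\label{density}
We have $\int_{V_N}|\dot w_N|\,du\leq C\delta_N$. Consequently, for $t\in\R$,
\begin{equation}\label{TV}
\int_{V_N}|w_N(\Phi_t^Nu)-w_N(u)|\,du\leq C|t|\delta_N.
\end{equation}
\end{lem}

\begin{proof}
Choose $R'$ such that $\chi_{R'}=1$ on the support of $\chi_R$. By the chain rule,
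$$
\int_{V_N}|\dot w_N|\,du\leq C\sum_{\ell=0}^k\E\big(|G_N^{\ell/2}|\,|F_{k/2,N,R'}|\big).
$$
The functions $F_{k/2,N,R'}$ are bounded in $L^2(d\mu)$ by Theorem~\ref{construction}, so the first claim follows from Proposition~\ref{key}. For \eqref{TV}, write the difference as $\int_0^t\dot w_N(\Phi_\tau^Nu)\,d\tau$ and use that $\Phi_\tau^N$ preserves $du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $\mu_N^\perp$ be the image of $\mu$ under $\pi_{>N}$ and let $d\lambda=du\otimes d\mu_N^\perp$. By independence, $F_N\,d\mu=w_N(\pi_Nu)\,d\lambda$. The flow of \eqref{boN} acts on the modes $|n|>N$ by rotations, which preserve $\mu_N^\perp$. It therefore preserves $\lambda$, and
$$
\frac d{dt}\int_{\Phi_t^N(A)}F_N\,d\mu=\frac d{dt}\int_Aw_N(\Phi_t^N\pi_Nu)\,d\lambda
=\int_A\dot w_N(\Phi_t^N\pi_Nu)\,d\lambda.
$$
Differentiation under the integral is allowed because the integrand vanishes for $\pi_Nu$ outside a fixed ball of $V_N$. The right-hand side is bounded in modulus by $\int_{V_N}|\dot w_N|\,du\leq C\delta_N$.
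\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
In this section $k\geq3$. We first compare the two flows on average. The data lie in $V_N$, so both solutions are smooth.

\begin{prop}\label{compare}
For every $t\geq0$,
$$
\int_{V_N}\min\big\{1,\|\Phi_tu-\Phi_t^Nu\|_{L^2}\big\}\,|w_N(\Phi_t^Nu)|\,du\leq CtN^{3t}\delta_N.
$$
\end{prop}

\begin{proof}
Fix $u\in V_N$ and put $y(\tau)=\Phi_\tau^Nu$, $z(\tau)=\Phi_\tau u-y(\tau)$. Then $z(0)=0$ and
$$
\partial_\tau z+H\partial_x^2z+\partial_x(yz)+z\partial_xz=-e_N(y).
$$
Multiplying by $z$ and integrating by parts, we get
\begin{equation}\label{L2}
\frac12\frac d{d\tau}\|z\|_{L^2}^2=-\frac12\int z^2\partial_xy\,dx-\int z\,e_N(y)\,dx.
\end{equation}
Define, for $\tau\geq0$,
\begin{gather*}
D(\tau)=\min\big\{1,N^{-3\tau}\|z(\tau)\|_{L^2}\big\},\\
B(y)=\Big(\frac12\|\partial_xy\|_{L^\infty}-3\ln N\Big)_++\|e_N(y)\|_{L^2}.
\end{gather*}
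The function $D$ is locally Lipschitz. Where $0<D<1$, \eqref{L2} gives
$$
D'\leq\Big(\frac12\|\partial_xy\|_{L^\infty}-3\ln N\Big)D+\|e_N(y)\|_{L^2}\leq B(y),
$$
while $D'=0$ almost everywhere on the set where $D\in\{0,1\}$. Since $0\leq D\leq1$, it follows that almost everywhere
$$
\frac d{d\tau}\big(D\,|w_N(y)|\big)\leq B(y)|w_N(y)|+|\dot w_N(y)|.
$$
We integrate over $\tau\in[0,t]$ and then over $u\in V_N$. As $D(0)=0$ and $\Phi_\tau^N$ preserves $du$, the result is
$$
\int_{V_N}D(t)\,|w_N(\Phi_t^Nu)|\,du\leq t\,\E\big(B\,|F_N|\big)+t\int_{V_N}|\dot w_N|\,du.
$$
Since $k\geq3$, Lemma~\ref{sup} and \eqref{errorbound} give $\|B\|_{L^2(d\mu)}\leq C\delta_N$. By Theorem~\ref{construction} and Lemma~\ref{density}, the right-hand side is thus at most $Ct\delta_N$. It remains to note that $\min\{1,\|z(t)\|_{L^2}\}\leq N^{3t}D(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:L^2\to[0,1]$ be $1$-Lipschitz and let $0\leq t<1/6$. Because $\Phi_t^N$ preserves $du$,
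\begin{align*}
\int_{V_N}\big(f(\Phi_tu)-f(u)\big)w_N(u)\,du
&=\int_{V_N}f(\Phi_tu)\big(w_N(u)-w_N(\Phi_t^Nu)\big)\,du\\
&\quad+\int_{V_N}\big(f(\Phi_tu)-f(\Phi_t^Nu)\big)w_N(\Phi_t^Nu)\,du.
\end{align*}
By \eqref{TV} and Proposition~\ref{compare}, the right-hand side is $O(N^{3t}\delta_N)$, which tends to zero as $N\to\infty$. The left-hand side equals
$$
\int\big(f(\Phi_t\pi_Nu)-f(\pi_Nu)\big)F_N(u)\,d\mu.
$$
The map $\Phi_t$ is continuous on $L^2$, and $F_N\to F_{k/2,R}$ in $L^1(d\mu)$. By dominated convergence we conclude that
$$
\int f\circ\Phi_t\,d\rho=\int f\,d\rho.
$$
Bounded Lipschitz functions determine finite signed Borel measures, so $\Phi_t$ preserves $\rho$ on $L^2$ for $0\leq t<1/6$. The group property extends this to all $t\in\R$. Finally, a Borel subset of $H^s$ is a Borel subset of $L^2$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, {\it Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994) 1--26.

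\bibitem{CLO} A. Chapouto, G. Li, T. Oh, {\it Deep-water and shallow-water limits of statistical equilibria for the intermediate long wave equation}, arXiv:2409.06905.

\bibitem{CDL} G. Crippa, C. De Lellis, {\it Estimates and regularity results for the DiPerna-Lions flow}, J. Reine Angew. Math. 616 (2008) 15--46.

\bibitem{D} Y. Deng, {\it Invariance of the Gibbs measure for the Benjamin-Ono equation}, J. Eur. Math. Soc. 17 (2015) 1107--1198.

\bibitem{DTV} Y. Deng, N. Tzvetkov, N. Visciglia, {\it Invariant measures and long time behaviour for the Benjamin-Ono equation III}, Comm. Math. Phys. 339 (2015) 815--857.

\bibitem{GK} P. G\'erard, T. Kappeler, {\it On the integrability of the Benjamin-Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021) 1685--1747.

\bibitem{J} S. Janson, {\it Gaussian Hilbert spaces}, Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.

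\bibitem{KT} H. Koch, N. Tzvetkov, {\it On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. 2003, no. 26, 1449--1464.

\bibitem{LPSV} Z. Lee, N. Pavlovi\'c, G. Staffilani, N. Visciglia, {\it Low-regularity invariant measure for the complex-valued mKdV}, arXiv:2603.18310.

\bibitem{Mats} Y. Matsuno, {\it Bilinear transformation method}, Academic Press, 1984.

\bibitem{M} L. Molinet, {\it Global well-posedness in $L^2$ for the periodic Benjamin-Ono equation}, Amer. J. Math. 130 (2008) 635--683.

\bibitem{tz} N. Tzvetkov, {\it Construction of a Gibbs measure associated to the periodic Benjamin-Ono equation}, Probab. Theory Relat. Fields 146 (2010) 481--514.

\bibitem{tz2} N. Tzvetkov, {\it New non degenerate invariant measures for the Benjamin-Ono equation}, C. R. Math. 362 (2024) 77--86.

\bibitem{TV} N. Tzvetkov, N. Visciglia, {\it Gaussian measures associated to the higher order conservation laws of the Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013) 249--299.

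\bibitem{TV2} N. Tzvetkov, N. Visciglia, {\it Invariant measures and long time behaviour for the Benjamin-Ono equation}, Int. Math. Res. Not. 2014, no. 17, 4679--4714.

\bibitem{TV3} N. Tzvetkov, N. Visciglia, {\it Invariant measures and long time behaviour for the Benjamin-Ono equation II}, J. Math. Pures Appl. 103 (2015) 102--141; arXiv:1304.5056.

\bibitem{Y} V. Yudovich, {\it Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963) 1407--1456.

\bibitem{zh} P. Zhidkov, {\it Korteweg-de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Mathematics 1756, Springer, 2001.

\end{thebibliography}
\end{document}
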